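\documentclass[11pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amsfonts,amssymb}

\def\R{\mathbb R}
\def\C{\mathcal C}
\def\K{\mathcal K}
\def\e{\varepsilon}
\def\om{\omega}
\def\Om{\Omega}
\def\pa{\partial}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\spt}{spt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Nonlocal isoperimetry outside convex sets]{Comparison and rigidity in nonlocal isoperimetry \\ outside convex sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\allowdisplaybreaks

\begin{abstract}
By a theorem of Choe, Ghomi and Ritor\'e, enclosing a given volume outside a convex set takes at least as much perimeter as enclosing it against a flat wall. We prove the corresponding sharp inequality for nonlocal perimeters, in every dimension and for arbitrary convex sets. For the fractional $s$-perimeter it holds at all volumes if $s$ is close to $0$ or to $1$, depending only on the dimension. For finite range fractional perimeters it holds for every $s\in(0,1)$, at all volumes above a threshold independent of the convex set. In the first case we also show that the profile of a convex body agrees with that of a half-space at one volume, or equivalently at all volumes, exactly when the body contains arbitrarily large balls. For the infinite range kernel the intermediate values of $s$ remain open.
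\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
This paper deals with the relative isoperimetric problem for nonlocal perimeters in the complement of a closed convex set $\C\subset\R^N$, $N\ge2$. We ask whether half-spaces are the optimal obstacles, as they are for the classical perimeter. We give a positive answer for fractional perimeters of order near $0$ or near $1$, and for short range kernels of any order. We then determine, for those fractional perimeters, which convex bodies share the profile of a half-space.

\medskip

We start from the local theory. Let $P(E;U)$ be the perimeter of $E$ in $U$, and let $\om_N$ be the volume of the unit ball. Choe, Ghomi and Ritor\'e \cite{CGR} proved that if $\C$ is a {\bf convex body} (a proper closed convex subset of $\R^N$ with interior points), then
\begin{equation}\label{cgr}
P(E;\R^N\setminus\C)\ge N\,(\om_N/2)^{1/N}\,|E|^{(N-1)/N}
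\end{equation}
for all $E\subset\R^N\setminus\C$ of finite volume. Equality holds only for half-balls resting on a facet of $\C$; for nonsmooth bodies this is due to Fusco and Morini \cite{FM}. Inequality \eqref{cgr} has been extended to higher codimension \cite{Kr}, to minimal submanifolds \cite{LWW}, and to the capillary energy \cite{FJMP}. Anisotropic energies are the subject of the recent preprints \cite{CQZ,An}. All these results concern local functionals.

\medskip

Given a radial kernel $K\ge0$, disjoint sets $A$ and $B$, and an open set $U$, we let
\[
L_K(A,B)=\int_A\int_BK(x-y)\,dx\,dy\,,\qquad P_K(E;U)=L_K(E\cap U,U\setminus E)\,.
\]
We call $P_K(E;U)$ the {\bf relative $K$-perimeter} of $E$ in $U$. The main examples are
\[
K_s(z)=|z|^{-N-s}\,,\qquad K_s^\e(z)=|z|^{-N-s}\,1_{\{|z|<\e\}}\,,\qquad s\in(0,1)\,,\ \e>0\,.
\]
The first gives the fractional perimeter, see \cite{CRS}. Relative isoperimetric problems for both were introduced by Maggi and Valdinoci \cite{MV} as the neutral wetting case of their nonlocal capillarity model. The {\bf exterior $K$-profile} of $\C$ is
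\[
I^K_\C(v)=\inf\big\{P_K(E;\R^N\setminus\C):E\subset\R^N\setminus\C\,,\ |E|=v\big\}\,,\qquad v>0\,.
\]
We denote by $J^K$ the profile of a half-space and set $\gamma_K=J^K(1)$. When $K=K_s$ we write $L_s$, $P_s$, $I^s_\C$ and $\gamma_s$; in this case the profile of a half-space is $\gamma_s\,v^{(N-s)/N}$.

\medskip

The nonlocal counterpart of \eqref{cgr} is the inequality $I^K_\C\ge J^K$. We are not aware of an earlier proof of it for any kernel, and the available methods do not seem to apply. In the whole space, the minimality of balls for $P_s$ is proved by rearrangement, see \cite{FS}, which does not respect the obstacle. The known proofs of \eqref{cgr} go through total curvature estimates or the ABP method, and they end with a computation on the half-ball. Minimizers for $\gamma_s$ exist and are rotationally symmetric, by the work of Malchiodi, Novaga and Pagliardini \cite{MNP}, but we know of no formula for their shape or for $\gamma_s$. So the comparison has to be made with a constant whose value is unknown. Our first result is the following.

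\begin{theorem}[Comparison for the fractional perimeter]\label{thm frac}
There is $s_0=s_0(N)\in(0,1/2)$ with the following property. If $s\in(0,s_0)\cup(1-s_0,1)$, $\C\subset\R^N$ is closed and convex, and $E\subset\R^N\setminus\C$ has finite positive volume, then
\begin{equation}\label{main}
P_s(E;\R^N\setminus\C)\ge\gamma_s\,|E|^{(N-s)/N}\,.
\end{equation}
The inequality is strict unless $\C$ is a half-space.
\end{theorem}

\begin{remark}
By the coarea formula and Minkowski's integral inequality, \eqref{main} gives the sharp Sobolev inequality
\[
\int_{\R^N\setminus\C}\int_{\R^N\setminus\C}\frac{|u(x)-u(y)|}{|x-y|^{N+s}}\,dx\,dy\ge2\,\gamma_s\,\|u\|_{L^{N/(N-s)}(\R^N\setminus\C)}
\]
whenever $|\{|u|>t\}|<\infty$ for all $t>0$. We expect \eqref{main} to hold for all $s\in(0,1)$, but we do not prove it for $s\in[s_0,1-s_0]$. For such $s$, Lemmas \ref{lem rough} and \ref{lem gamma} give \eqref{main} only up to a factor depending on $N$.
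\end{remark}

The part of Theorem \ref{thm frac} concerning $s$ near $1$ is a special case of a result with no restriction on the order of the kernel. For $s\in(0,1)$, let $\K_s$ be the class of kernels $K(z)=k(|z|)\ge0$ such that
\begin{equation}\label{class}
t\mapsto t^{N+s}\,k(t)\ \mbox{ is nonincreasing}\,,\qquad 0<\int_{\R^N}\min\{1,|z|\}\,K(z)\,dz<\infty\,.
\end{equation}

\begin{theorem}[Comparison for short range kernels]\label{thm short}
For every $s\in(0,1)$ there is $\delta_0=\delta_0(N,s)\in(0,1)$ with the following property. Let $K\in\K_s$ and $v=r^N>0$ satisfy
\begin{equation}\label{short}
\int_{\{|z|>\delta_0r\}}\min\{r,|z|\}\,K(z)\,dz\le\delta_0\int_{\R^N}\min\{r,|z|\}\,K(z)\,dz\,.
\end{equation}
Then $P_K(E;\R^N\setminus\C)\ge J^K(v)$ for every closed convex set $\C$ and every $E\subset\R^N\setminus\C$ with $|E|=v$. If equality holds, then there is an open half-space $H$, disjoint from $\C$, such that $|E\setminus H|=0$ and $L_K\big(E,\R^N\setminus(\C\cup H)\big)=0$.
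\end{theorem}

For the kernel $K_s^\e$ of \cite{MV}, with any $s\in(0,1)$, condition \eqref{short} holds as soon as $v\ge(\e/\delta_0)^N$. More generally it holds for all large $v$ if $\int|z|\,K\,dz<\infty$. In both cases the threshold does not depend on $\C$.

\medskip

We next turn to rigidity. Fusco, Maggi, Morini and Novack \cite{FMMN} defined the {\bf asymptotic dimension} $d^*(\C)$ of a convex body as the largest dimension of a limit of sets $\lambda_j(\C-x_j)$ with $x_j\in\C$ and $\lambda_j\to0^+$. In particular, $d^*(\C)=N$ exactly when $\C$ contains arbitrarily large balls. They proved that the classical exterior profile of $\C$ is that of a half-space if and only if $d^*(\C)\ge N-1$; see \cite{NV} for related results on the capillary energy. Equality at a single volume is a much weaker condition in the local problem, since it holds at small volumes for every polyhedron. In the fractional problem the critical dimension is different, and one volume is enough.

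\begin{theorem}[Rigidity of the fractional profile]\label{thm rigid}
Let $\C\subset\R^N$ be a convex body. If $s\in(0,s_0)\cup(1-s_0,1)$, the following are equivalent:
\begin{enumerate}
\item[(i)] $I^s_\C(v)=\gamma_s\,v^{(N-s)/N}$ for some $v>0$;
\item[(ii)] $I^s_\C(v)=\gamma_s\,v^{(N-s)/N}$ for all $v>0$;
\item[(iii)] $d^*(\C)=N$.
\end{enumerate}
When they hold and $\C$ is not a half-space, $I^s_\C(v)$ is not attained for any $v>0$. If instead $d^*(\C)\le N-1$, then, for every $s\in(0,1)$ and with $B$ a ball of unit volume,
\begin{equation}\label{large}
\lim_{v\to\infty}\frac{I^s_\C(v)}{v^{(N-s)/N}}=P_s(B;\R^N)>\gamma_s\,.
\end{equation}
\end{theorem}

Let us describe the proofs. Given $E$, we choose an open half-space $H$ disjoint from $\C$ and discard $E\setminus H$. We have to show that the energy saved exceeds the price of the lost volume. For the classical perimeter, if $0\in\C\cap\pa H$ and $E\subset B_R(0)$, the divergence theorem applied to the field $x$ shows that the saving is at least $(N/R)\,|E\setminus H|$. Near a half-ball of radius $R$, the price of volume is only $(N-1)/R$. The main new point of the paper is a nonlocal version of the first bound with an asymptotically sharp constant, Proposition \ref{prop cut}. It holds however thin the gap between $\C$ and $H$ is in comparison with the range of the kernel. Its proof replaces the field $x$ with the map
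\[
(x,y)\mapsto\Big(y,\frac{|y|^2}{|x|^2}\,x\Big)
\]
on pairs of points. The argument is related to the nonlocal calibrations of \cite{Ca,Pa} and to the proof of the sharp fractional Hardy inequality in \cite{FS}.

To apply this bound we must confine a possible counterexample to a ball of almost the right radius. We do so by replacing it with a Cheeger subset and passing to the limit, in the manner of the selection principle of \cite{CL}. This step uses \eqref{cgr} and its equality case. For small $s$ we need neither compactness nor \eqref{cgr}: the saving comes from interactions with the far part of the gap, which dominate as $s\to0^+$, compare \cite{DFPV}.

\medskip

The paper is organized as follows. Section \ref{sec prelim} contains notation, a non-sharp isoperimetric inequality, and the results we quote. In Section \ref{sec cheeger} we prove density, diameter and compactness results for Cheeger sets which are uniform in the obstacle. In Section \ref{sec cut} we estimate the energy saved by cutting along a supporting hyperplane. Theorems \ref{thm frac} and \ref{thm short} are proved in Section \ref{sec comparison}, and Theorem \ref{thm rigid} in Section \ref{sec rigid}.

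\section{Notation and preliminary results about nonlocal perimeters}\label{sec prelim}
All sets are Borel. We write $B_r(x)$ for open balls, $B_r=B_r(0)$, and $\spt E$ for the set of points $x$ with $|E\cap B_r(x)|>0$ for all $r>0$. Removing a null set, we always assume $E\subset\spt E$. The letters $c$ and $C$ denote positive constants that depend only on $N$ and may vary from line to line. We set
\[
R_0=(2/\om_N)^{1/N}\,,\qquad\rho(A)=(4|A|/\om_N)^{1/N}\,,\qquad a=(N-s)/N\,.
\]
Thus $R_0$ is the radius of a half-ball of unit volume, and the constant in \eqref{cgr} is $N/R_0$.

\medskip

From now on $\C\ne\R^N$ is a closed convex set, possibly empty or without interior, and $\Om=\R^N\setminus\C$. If $\C\neq\varnothing$, the function $\dist(\cdot,\C)$ is convex and has a unit gradient $\nu(x)$ at each $x\in\Om$, so that
\begin{equation}\label{dist}
\dist(x+z,\C)\ge\dist(x,\C)+z\cdot\nu(x)\qquad\forall z\in\R^N\,.
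\end{equation}
In particular, each $x\in\Om$ lies on the boundary of a closed half-space contained in $\Om$.

Every sequence of closed convex sets has a subsequence $\C_j$ that converges in the sense of Kuratowski to a closed convex set $\C'$, possibly empty. Each compact subset of the interior of $\C'$ then lies in $\C_j$ for $j$ large, and each compact subset of $\R^N\setminus\C'$ is disjoint from $\C_j$ for $j$ large. Hence $1_{\C_j}\to1_{\C'}$ almost everywhere.

\medskip

For $K\in\K_s$ and $t>0$ we define
\[
\Lambda(t)=\int_{\R^N}\min\{1,|z|/t\}\,K(z)\,dz\,,\qquad\sigma_K(t)=\frac12\int_{B_t}|z_1|\,K(z)\,dz=\frac{\om_{N-1}}{N\om_N}\int_{B_t}|z|\,K(z)\,dz\,.
\]
By \eqref{class}, $K(\lambda z)\le\lambda^{-N-s}K(z)$ for $\lambda\ge1$. A change of variables then gives
\begin{equation}\label{Lambda}
\Lambda(\lambda t)\le\lambda^{-s}\Lambda(t)\qquad\forall\lambda\ge1\,,
\end{equation}
as well as $P_K(\lambda F;\lambda U)\le\lambda^{N-s}P_K(F;U)$. Taking for $U$ a half-space, we get
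\begin{equation}\label{J}
J^K(v)\ge\gamma_K\,v^a\qquad\forall v\in(0,1]\,.
\end{equation}

Our first lemma is a non-sharp isoperimetric inequality. It shows in particular that $\gamma_K>0$. The subdivision of segments in its proof is a standard device, see \cite{BBM}.

\begin{lemma}\label{lem rough}
If $K\in\K_s$ and $A\subset\Om$ has finite positive volume, then
\begin{equation}\label{rough}
P_K(A;\Om)\ge c\,\Lambda(\rho(A))\,|A|\,.
\end{equation}
For the fractional kernel we also have
\begin{equation}\label{rough s}
P_s(A;\Om)\ge\frac{N\om_N}{2s}\,\rho(A)^{-s}\,|A|\,.
\end{equation}
\end{lemma}

\begin{proof}
Let $\rho=\rho(A)$. Let $\alpha(z)$ be the volume of the set of those $x\in A$ such that $x+z\notin A$ and the segment $[x,x+z]$ lies in $\Om$, and let $W(r)=\int_{B_r}\alpha$. Since $k$ decreases to zero, there is a measure $\mu\ge0$ on $(0,\infty)$ with $K=\int1_{B_r}\,d\mu(r)$ almost everywhere. Thus
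\[
P_K(A;\Om)\ge\int_{\R^N}\alpha\,K=\int_0^\infty W(r)\,d\mu(r)\,.
\]
For each $x\in A$, at least half of the vectors $z\in B_r$ satisfy $[x,x+z]\subset\Om$. Therefore
\begin{equation}\label{W}
W(r)\ge|A|\Big(\frac{\om_Nr^N}2-|A|\Big)=\om_N|A|\Big(\frac{r^N}2-\frac{\rho^N}4\Big)\,.
\end{equation}
Splitting a segment into $n$ equal parts, we see that $\alpha(nz)\le n\,\alpha(z)$, and so $W(nr)\le n^{N+1}W(r)$. For $r\le\rho$ we choose $n=\lceil\rho/r\rceil$ and find $W(r)\ge(r/2\rho)^{N+1}W(\rho)$. Together with \eqref{W} this gives, for all $r>0$,
\[
W(r)\ge c\,|A|\,r^N\min\{1,r/\rho\}\ge c\,|A|\int_{B_r}\min\{1,|z|/\rho\}\,dz\,.
\]
Integration against $\mu$ proves \eqref{rough}. If $K=K_s$, then $d\mu=(N+s)\,r^{-N-s-1}dr$. The integral of the right-hand side of \eqref{W} over $(\rho,\infty)$ is then $\om_N|A|\rho^{-s}\big(\frac{N+s}{2s}-\frac14\big)$, which proves \eqref{rough s}.
\end{proof}

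\begin{lemma}\label{lem gamma}
If $K\in\K_s$, then
\begin{equation}\label{gamma K}
\gamma_K\le\frac12\,P_K(B_{R_0};\R^N)\le\frac12\int_{\R^N}\min\big\{2,\om_{N-1}R_0^{N-1}|z|\big\}\,K(z)\,dz\le C\,\Lambda(1)\,.
\end{equation}
Moreover,
\begin{equation}\label{gamma s}
\gamma_s\le\frac{N\om_N}{2s}+C\qquad\forall s\in(0,1/2]\,.
\end{equation}
\end{lemma}

\begin{proof}
Let $H=\{x_N>0\}$ and $F=B_{R_0}\cap H$. By symmetry,
\[
P_K(F;H)\le L_K(F,\R^N\setminus B_{R_0})=\frac12\,P_K(B_{R_0};\R^N)=\frac12\int_{\R^N}|B_{R_0}\setminus(B_{R_0}+z)|\,K(z)\,dz\,,
\]
and \eqref{gamma K} follows. Next, $P_s(F;H)=\int g\,K_s$, where $g(z)=|\{x\in F:x+z\in H\setminus F\}|$. We have $g(z)\le\min\{1,C|z|\}$, and $g(z)=0$ if $z_N\le-R_0$. Hence
\[
\gamma_s\le\frac C{1-s}+\int_{\{|z|>1,\,z_N>0\}}\frac{dz}{|z|^{N+s}}+\int_{\{|z|>1,\,|z_N|<R_0\}}\frac{dz}{|z|^N}\,.
\]
The first integral equals $N\om_N/2s$ and the second is finite.
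\end{proof}

We say that a sequence $K_j\in\K_s$ {\bf concentrates} if
\[
\int_{\R^N}\min\{1,|z|\}\,K_j(z)\,dz=\frac{N\om_N}{\om_{N-1}}\quad\forall j\,,\qquad\lim_{j\to\infty}\int_{\{|z|>r\}}K_j=0\quad\forall r>0\,.
\]
In this case, by the definition of $\sigma_K$ and by \eqref{gamma K},
\begin{equation}\label{conc}
\lim_{j\to\infty}\sigma_{K_j}(t)=1\quad\forall t>0\,,\qquad\limsup_{j\to\infty}\gamma_{K_j}\le\frac{N\om_NR_0^{N-1}}2=\frac N{R_0}\,.
\end{equation}
We use the following compactness theorem of Bourgain, Brezis and Mironescu \cite{BBM} and Ponce. It is \cite[Theorem 1.2]{Po} for characteristic functions, with mollifiers proportional to $|z|\,K_j\,1_{B_1}$.

\begin{theorem}\label{thm ponce}
Assume that $K_j$ concentrates, that $B$ is a ball, and that $\sup_jP_{K_j}(E_j;B)<\infty$. Then $\{1_{E_j}\}$ is relatively compact in $L^1(B)$. If $1_{E_j}\to1_E$ in $L^1(B)$, then $P(E;B)\le\liminf_jP_{K_j}(E_j;B)$.
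\end{theorem}

A fixed kernel $K\in\K_s$ is bounded from below near the origin by a positive multiple of $K_s$. So, by the compact embedding of $W^{s,1}$ in $L^1$ on small balls, a sequence with $\sup_jP_K(E_j;U)<\infty$ is relatively compact in $L^1_{\rm loc}(U)$.

\medskip

Finally, we need the equality case of \eqref{cgr} in a form that allows degenerate obstacles.

\begin{lemma}\label{lem equality}
Let $E\subset\Om$ be bounded, with $0<|E|\le1$ and $P(E;\Om)\le(N/R_0)\,|E|$. Then, after a rigid motion, $0\in\C\subset\{x_N\le0\}$ and $E=B_{R_0}\cap\{x_N>0\}$ up to a null set.
\end{lemma}

\begin{proof}
Since $\pa\C$ has locally finite $\mathcal H^{N-1}$-measure, $E$ has finite perimeter in $\R^N$ by Federer's criterion. If $\C$ has interior points, \eqref{cgr} forces $|E|=1$ and holds with equality. By \cite[Theorem 1.2]{FM}, $E$ is then a half-ball supported on a facet of $\C$, which is the claim.

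Otherwise we may assume $\C\subset\{x_N=0\}$. Let $v_\pm=|E\cap\{\pm x_N>0\}|$. Applying \eqref{cgr} in the two half-spaces, we get
\[
\frac N{R_0}\big(v_+^{(N-1)/N}+v_-^{(N-1)/N}\big)+P(E;\{x_N=0\}\setminus\C)\le P(E;\Om)\le\frac N{R_0}\,(v_++v_-)\,.
\]
Hence one of $v_\pm$ equals $1$, the other vanishes, and all the inequalities are equalities. So $E$ is a half-ball resting on $\{x_N=0\}$ and $P(E;\{x_N=0\}\setminus\C)=0$. As $\C$ is closed, it contains the flat face of $E$.
\end{proof}

\section{Cheeger sets outside a convex obstacle}\label{sec cheeger}
Let $K\in\K_s$, and let $E\subset\Om$ satisfy $0<|E|<\infty$ and $P_K(E;\Om)<\infty$. We call $h=P_K(E;\Om)/|E|$ the {\bf ratio} of $E$. We say that $E$ is a {\bf Cheeger set} if $P_K(A;\Om)\ge h\,|A|$ for all $A\subset E$; see \cite{BLP} for the fractional Cheeger problem without obstacle. For any $A\subset E$ we have
\[
P_K(A;\Om)+P_K(E\setminus A;\Om)=P_K(E;\Om)+2\,L_K(A,E\setminus A)\,.
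\]
Thus a Cheeger set satisfies
\begin{equation}\label{sub}
P_K(A;\Om)\le h\,|A|+2\,L_K(A,E\setminus A)\qquad\forall A\subset E\,.
\end{equation}

\begin{lemma}\label{lem select}
Every $E\subset\Om$ with $0<|E|<\infty$ and $P_K(E;\Om)<\infty$ contains a Cheeger set whose ratio does not exceed that of $E$.
\end{lemma}

\begin{proof}
Let $A_j\subset E$ be a minimizing sequence for the ratio. By \eqref{Lambda}, $\Lambda(t)\to\infty$ as $t\to0^+$, so \eqref{rough} gives $\inf_j|A_j|>0$. The perimeters $P_K(A_j;\Om)$ are bounded. Hence a subsequence of $1_{A_j}$ converges almost everywhere, and also in $L^1$, being dominated by $1_E$. By Fatou's lemma the limit minimizes the ratio among the subsets of $E$, and so it is a Cheeger set.
\end{proof}

We now derive density estimates from \eqref{sub} by a De Giorgi iteration, as is done for nonlocal minimizers in \cite{CRS,FFMMM,MV}. We need constants that depend neither on $\C$ nor on the range of the kernel and, in one case, not on $s$. The optimal power of the radius is not needed.

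\begin{lemma}\label{lem iter}
Let $0\in\spt E$, $m(r)=|E\cap B_r|$ and $\rho_r=\rho(E\cap B_r)$. Assume that, for some $\bar\rho,\beta\in(0,1)$,
\begin{equation}\label{halving}
m(r-\rho_r^\beta)\le m(r)/2\qquad\mbox{whenever $\rho_r\le\bar\rho$ and $\rho_r^\beta<r\le1$}\,.
\end{equation}
Then $m(r)\ge c(N,\bar\rho,\beta)\,r^{N/\beta}$ for all $r\in(0,1]$, with $c(N,\bar\rho,\beta)>0$.
\end{lemma}

\begin{proof}
Let $\theta=2^{-\beta/N}$, and suppose that $\rho_r\le\bar\rho$ and $\rho_r^\beta\le(1-\theta)\,r/2$ for some $r\in(0,1]$. Set $r_0=r$ and $r_{i+1}=r_i-\rho_{r_i}^\beta$. By induction, $m(r_i)\le2^{-i}m(r)$, $\rho_{r_i}^\beta\le\theta^i\rho_r^\beta$ and $r_i\ge r/2$. Then $m(r/2)=0$, which is impossible. Hence $\rho_r\ge\min\{\bar\rho,((1-\theta)r/2)^{1/\beta}\}$ for all $r\in(0,1]$.
\end{proof}

\begin{proposition}[Density estimate]\label{prop density}
There is $c_0=c_0(N,s)>0$ such that, if $K\in\K_s$ and $E$ is a Cheeger set with ratio $h\le2\gamma_K$, then
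\begin{equation}\label{density}
|E\cap B_r(x)|\ge c_0\,r^{2N}\qquad\forall x\in\spt E\,,\ r\in(0,1]\,.
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{gamma K} and \eqref{Lambda}, $h\le C\,\rho^s\Lambda(\rho)$ for all $\rho\le1$. So \eqref{rough} and \eqref{sub} give $\bar\rho=\bar\rho(N,s)\in(0,1)$ such that
\begin{equation}\label{small A}
c\,\Lambda(\rho(A))\,|A|\le L_K(A,E\setminus A)\qquad\mbox{if $A\subset E$ and $0<\rho(A)\le\bar\rho$}\,.
\end{equation}
Take $x=0$ and use the notation of Lemma \ref{lem iter}. Let $0<\delta<r\le1$ with $\rho_r\le\bar\rho$, and set $\kappa(\tau)=\int_{\{|z|>\tau\}}K$. For $t\in(r-\delta,r)$, inequality \eqref{small A} with $A=E\cap B_t$ yields
\begin{equation}\label{to average}
c\,\Lambda(\rho_r)\,m(r-\delta)\le\int_{E\cap B_t}\kappa(t-|y|)\,dy\,.
\end{equation}
We average over $t$. For each $y\in E\cap B_r$, the positive values of $t-|y|$ fill an interval of length at most $\delta$. Since $\kappa$ is nonincreasing and $\delta^{-1}\int_0^\delta\kappa=\Lambda(\delta)$, we obtain
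\[
\Lambda(\rho_r)\,m(r-\delta)\le C\,\Lambda(\delta)\,m(r)\,.
\]
If $\delta=\rho_r^{1/2}$, then $\Lambda(\delta)\le\rho_r^{s/2}\Lambda(\rho_r)$ by \eqref{Lambda}. After decreasing $\bar\rho$ we get \eqref{halving} with $\beta=1/2$, and Lemma \ref{lem iter} applies.
\end{proof}

The constant $c_0$ degenerates as $s\to0^+$. For the fractional kernel this can be avoided, because the leading terms in \eqref{rough s} and \eqref{gamma s} are the same.

\begin{proposition}[Diameter estimate for small $s$]\label{prop diam}
There are $\e_0,d>0$, depending only on $N$, with the following property. Let $s\le1/2$, and let $E$ be a Cheeger set for $K_s$ with $|E|=1$ and ratio $h\le\gamma_s$. If
\begin{equation}\label{almost}
P_s(A;\Om)\ge(h-\e_0)\,|A|^a\qquad\forall A\subset E\,,
\end{equation}
then $\diam(\spt E)\le d$.
\end{proposition}

\begin{proof}
\textit{Step 1:} We show that $|E\cap B_1(x)|\ge c_1$ for all $x\in\spt E$, with $c_1=c_1(N)>0$. This does not use \eqref{almost}. For $t\in(0,1]$ let
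\[
\ell(t)=\frac{t^{-s}-1}s=\int_t^1\frac{d\tau}{\tau^{1+s}}\,.
\]
This function is decreasing in $t$ and convex in $\log(1/t)$. For $\beta,\delta\in(0,1)$ it satisfies
\begin{equation}\label{ell}
\ell(t)\ge\log(1/t)\,,\qquad\ell(t^\beta)\le\beta\,\ell(t)\,,\qquad\frac1\delta\int_0^\delta\ell=\frac{\ell(\delta)+1}{1-s}\,.
\end{equation}
If $A\subset E$ and $0<\rho(A)\le1$, then \eqref{sub}, \eqref{rough s} and \eqref{gamma s} give
\[
2\,L_s(A,E\setminus A)\ge\Big(\frac{N\om_N}2\,\ell(\rho(A))-C\Big)|A|\,.
\]
Thus \eqref{small A} holds with $\ell$ in place of $\Lambda$ and with $\bar\rho=\bar\rho(N)$. Take $x=0$. Since $|E|=1$, for $|y|<t\le1$ we have
\[
\int_{E\setminus B_t}K_s(y-z)\,dz\le N\om_N\,\ell(t-|y|)+1\,.
\]
So \eqref{to average} holds with $\ell$ in place of $\Lambda$ and $N\om_N\ell+1$ in place of $\kappa$. Averaging as before and using \eqref{ell}, we find $C_1=C_1(N)\ge1$ such that
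\[
\ell(\rho_r)\,m(r-\delta)\le C_1\,(\ell(\delta)+1)\,m(r)\qquad\mbox{if $0<\delta<r\le1$ and $\rho_r\le\bar\rho$}\,.
\]
Let $\beta=1/(4C_1)$, and decrease $\bar\rho$ so that $\log(1/\bar\rho)\ge4C_1$. For $\delta=\rho_r^\beta$, \eqref{ell} gives $C_1(\ell(\delta)+1)\le\ell(\rho_r)/2$. This proves \eqref{halving}, and the claim follows from Lemma \ref{lem iter}.

\medskip

\noindent\textit{Step 2:} By Step 1, a maximal subset of $\spt E$ with mutual distances at least $2$ has $M\le1/c_1$ points. Hence $\spt E$ is covered by $M$ balls of radius $2$. Let $x_1,x_2\in\spt E$, set $\lambda=(|x_1-x_2|-4M)/(M+1)$, and assume $\lambda\ge1$. Projecting onto the line through $x_1$ and $x_2$, we find an open slab of width $\lambda$ that separates these points and does not meet $\spt E$. Let $A$ be the part of $E$ on the side of $x_1$. Then $v=|A|\in[c_1,1-c_1]$ and $L_s(A,E\setminus A)\le\lambda^{-N}$. By \eqref{almost} and \eqref{sub},
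\[
h\,(v^a-v)\le\e_0+2\lambda^{-N}\,.
\]
Now $v^a-v\ge(s/N)\,v\log(1/v)\ge s\,c_1^2/N$, and $s\,h\ge c$ by \eqref{rough s}. So the left-hand side is at least some $c_2=c_2(N)>0$. Choosing $\e_0=c_2/2$, we obtain a bound on $\lambda$, and thus on $|x_1-x_2|$, that depends only on $N$.
\end{proof}

In the next statement the obstacle is translated together with the set, and its limit is allowed to degenerate. Obstacle-independent density estimates are combined with Kuratowski limits in this way, for the classical perimeter, in \cite[Section 4]{FMMN}.

\begin{proposition}[Compactness with moving obstacles]\label{prop compact}
Fix $s\in(0,1)$, and let $K_j\in\K_s$ either be all equal to one kernel $K$, or concentrate. Let $E_j$ be Cheeger sets for $K_j$ in $\Om_j=\R^N\setminus\C_j$, with $|E_j|\le1$ and ratios $h_j\le2\gamma_{K_j}$ converging to $h$. After translating each pair $(\C_j,E_j)$ and passing to a subsequence, there are $R>0$, a closed convex set $\C'$, and $E\subset B_R\setminus\C'$ with $|E|>0$, such that $\C_j\to\C'$ and $E_j\cap B_R\to E$ in $L^1$. Moreover, in the two cases respectively,
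\[
P_K(E;\R^N\setminus\C')\le h\,|E|\,,\qquad P(E;\R^N\setminus\C')\le h\,|E|\,.
\]
\end{proposition}

\begin{proof}
By \eqref{density}, $\spt E_j$ is covered by at most $1/c_0$ balls of radius $2$ with centers in $\spt E_j$. We translate one center to the origin. Along a subsequence the number of balls is constant, each center either converges or goes to infinity, and $\C_j\to\C'$. So there are $R\ge1$ and $\lambda_j\to\infty$ such that $A_j=E_j\cap B_R$ has distance at least $\lambda_j$ from $E_j\setminus A_j$. We have $|A_j|\ge c_0$ and, by \eqref{sub},
\begin{equation}\label{cluster}
P_{K_j}(A_j;\Om_j)\le h_j\,|A_j|+2\int_{\{|z|\ge\lambda_j\}}K_j=h\,|A_j|+{\rm o}(1)\,.
\end{equation}
Let $\Om'=\R^N\setminus\C'$. Every ball with closure in $\Om'$ lies in $\Om_j$ for $j$ large. By the compactness results of Section \ref{sec prelim} and a diagonal argument, a subsequence of $1_{A_j}$ converges almost everywhere in $\Om'$. Also, $1_{A_j}\le1-1_{\C_j}\to0$ almost everywhere in $\C'$. Hence $A_j\to E$ in $L^1$ for some $E\subset B_R\cap\Om'$ with $|E|\ge c_0$.

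If $K_j=K$, we conclude by \eqref{cluster} and Fatou's lemma. If $K_j$ concentrates, let $B^1,\dots,B^n$ be disjoint balls with closures in $\Om'$. By Theorem \ref{thm ponce} and \eqref{cluster},
\[
\sum_iP(E;B^i)\le\liminf_j\sum_iP_{K_j}(A_j;B^i)\le\liminf_jP_{K_j}(A_j;\Om_j)\le h\,|E|\,.
\]
By the Vitali--Besicovitch theorem, the supremum of the left-hand side is $P(E;\Om')$.
\end{proof}

\section{The energy beyond a supporting hyperplane}\label{sec cut}
Throughout this section we assume that
\[
0\in\C\subset\{x_N\le0\}\,,\qquad H=\{x_N>0\}\,,\qquad E\subset\Om\cap B_R\,,\qquad P_K(E;\Om)<\infty\,.
\]
By convexity, if $x\in\Om$ and $t\ge1$, then $tx\in\Om$. Moreover, $tx\in H$ if and only if $x\in H$. Let $u=1_E$ and $\mathcal S=(\Om\times\Om)\setminus(H\times H)$. We look for lower bounds on
\begin{equation}\label{Delta}
\Delta=P_K(E;\Om)-P_K(E;H)=\frac12\iint_{\mathcal S}|u(x)-u(y)|\,K(x-y)\,dx\,dy\,.
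\end{equation}

\begin{proposition}[Short range interactions]\label{prop cut}
For every $K\in\K_s$ and $\delta\in(0,1/2)$,
\begin{equation}\label{cut}
\Delta\ge\frac{N-C\,\delta}R\,\sigma_K(\delta R)\,|E\setminus H|\,.
\end{equation}
\end{proposition}

\begin{proof}
Let $R'=R/(1-\delta)$. We shall use \eqref{class} only through the fact that $t^Nk(t)$ is nonincreasing.

\medskip

\noindent\textit{Step 1:} We first bound $\Delta$ from below by an integral of $M(x,y)=\max\{u(x),u(y)\}$. For $\eta\in(0,\delta)$ let
\[
S_\eta=\big\{(x,y)\in\mathcal S:|x|<|y|\,,\ \eta\,|y|<|x-y|<\delta\,|y|\big\}\,.
\]
For $x,y\ne0$ set
\[
q=\frac{|y|}{|x|}\,,\qquad T(x,y)=(y,q^2x)\,,\qquad j(x,y)=\Big(\frac{R'}{|y|}\Big)^Nk\Big(\frac{R'\,|x-y|}{|y|}\Big)\,.
\]
For fixed $y$, the map $x\mapsto q^2x$ is the inversion in the sphere $\pa B_{|y|}$. Thus $T$ is a diffeomorphism of $(\R^N\setminus\{0\})^2$ with $|\det DT|=q^{2N}$, and
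\[
|q^2x|=q\,|y|\,,\qquad|y-q^2x|=q\,|x-y|\,.
\]
It follows that $T$ preserves both $q$ and $|x-y|/|y|$, and that $j\circ T=q^{-N}j$. If $(x,y)\in S_\eta$, then $q>1$, so $q^2x$ lies in $\Om$, and it lies in $H$ only if $x$ does. Hence $T(S_\eta)\subset S_\eta$. Changing variables, we get
\begin{equation}\label{change}
\iint_{S_\eta}u(y)\,j=\iint_{T(S_\eta)}u(x)\,q^{-N}j\le\iint_{S_\eta}u(x)\,q^{-N}j\,.
\end{equation}
These integrals are finite, because $|y|<2|x|$ and $j\le(R'/|x|)^Nk(R'\eta)$ on $S_\eta$.

If $(x,y)\in S_\eta$ and $M(x,y)=1$, then $|x|<R$. Therefore $|y|<|x|/(1-\delta)<R'$, and so $j(x,y)\le K(x-y)$. Since $|u(x)-u(y)|\ge M-u(y)\ge0$, we deduce from \eqref{Delta} and \eqref{change} that
\[
\Delta\ge\iint_{S_\eta}\big(M-u(y)\big)\,j\ge\iint_{S_\eta}\big(M-u(x)\,q^{-N}\big)\,j\ge\iint_{S_\eta}M\,(1-q^{-N})\,j\,.
\]
Let $w\ge0$ be the symmetric function on $\mathcal S$ that equals $(1-q^{-N})\,j\,1_{\{|x-y|<\delta|y|\}}$ where $|x|\le|y|$. Letting $\eta\to0^+$, we conclude that
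\begin{equation}\label{step1}
\Delta\ge\frac12\iint_{\mathcal S}M\,w\,.
\end{equation}

\medskip

\noindent\textit{Step 2:} We now assign each pair to whichever of its points is nearer to $\C$. As $\mathcal S$, $M$ and $w$ are symmetric, the right-hand side of \eqref{step1} is at least the integral of $M\,w$ over
\[
\big\{(x,y)\in\mathcal S:\dist(x,\C)<\dist(y,\C)\big\}\,.
\]
By \eqref{dist}, this set contains $(x,x+z)$ whenever $x\in E\setminus H$ and $z\cdot\nu(x)>0$. On such pairs $M=1$. Thus
\begin{equation}\label{step2}
\Delta\ge\int_{E\setminus H}\Phi(x)\,dx\,,\qquad\mbox{where}\quad\Phi(x)=\int_{\{|z|<\delta|x|,\ z\cdot\nu(x)>0\}}w(x,x+z)\,dz\,.
\end{equation}

\medskip

\noindent\textit{Step 3:} It remains to estimate $\Phi$. Write $e=x/|x|$ and $z=|x|\,\zeta$, with $|\zeta|<\delta$. Since $\max\{|x|,|x+z|\}\ge|x|$ and $t^Nk(t)$ is nonincreasing,
\begin{align*}
w(x,x+z)&\ge\frac{\big||e+\zeta|^N-1\big|}{\max\{1,|e+\zeta|\}^N}\,\Big(\frac{R'}{|x|}\Big)^Nk(R'|\zeta|)\\
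&\ge\big(N\,|e\cdot\zeta|-C\,|\zeta|^2\big)\Big(\frac{R'}{|x|}\Big)^Nk(R'|\zeta|)\,.
\end{align*}
The last expression is even in $z$. So its integral over the half-ball in \eqref{step2} is half its integral over the ball, whatever $\nu(x)$ is. With $\xi=R'\zeta$ we find
\[
\Phi(x)\ge\frac12\int_{B_{\delta R'}}\Big(\frac{N\,|e\cdot\xi|}{R'}-\frac{C\,\delta\,|\xi|}{R'}\Big)K(\xi)\,d\xi\ge\frac{N-C\,\delta}{R'}\,\sigma_K(\delta R')\,.
\]
Since $\Phi\ge0$, $R'=R/(1-\delta)$, and $\sigma_K$ is nondecreasing, \eqref{cut} follows with a larger $C$.
\end{proof}

\begin{proposition}[Long range interactions]\label{prop far}
If $K=K_s$, $|E|=1$ and $R\ge1$, then
\begin{equation}\label{far}
\Delta\ge\Big(\frac1s-\log(2R)-N\Big)\Big(\frac{N\om_N}2+\frac N{R^N}\Big)\,|E\setminus H|\,.
\end{equation}
\end{proposition}

\begin{proof}
Let $D=\Om\setminus H$ and $\Sigma=\{\theta\in\pa B_1:R\,\theta\in D\}$. Since $tD\subset D$ for $t\ge1$, the cone over $\Sigma$ contains $D\cap B_R$, and its part outside $B_R$ lies in $D$. In particular, $\mathcal H^{N-1}(\Sigma)\ge NR^{-N}|E\setminus H|$. Using $|x-y|\le|y|+R$ for $x\in E$, we get
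\[
\Delta\ge L_s(E\setminus H,H\setminus B_R)+L_s(E,D\setminus B_R)\ge\Big(\frac{N\om_N}2\,|E\setminus H|+\mathcal H^{N-1}(\Sigma)\Big)\int_R^\infty\frac{t^{N-1}\,dt}{(t+R)^{N+s}}\,.
\]
By Bernoulli's inequality, the last integral is
\[
\int_{2R}^\infty\Big(1-\frac R\tau\Big)^{N-1}\frac{d\tau}{\tau^{1+s}}\ge\frac{(2R)^{-s}}s-\frac{N-1}2\ge\frac1s-\log(2R)-N\,.\qedhere
\]
\end{proof}

\section{The nonlocal comparison theorems}\label{sec comparison}
Both proofs rest on the following observation. Let $K\in\K_s$, and let $E\subset\Om$ satisfy $0<|E|\le1$ and $P_K(E;\Om)\le\gamma_K|E|$. Let $H\subset\Om$ be an open half-space and $m=|E\setminus H|$. By \eqref{J} we have $P_K(E;H)\ge\gamma_K(|E|-m)^a$, and so
\begin{equation}\label{price}
0\le P_K(E;\Om)-P_K(E;H)\le\gamma_K\big(|E|-(|E|-m)^a\big)\,.
\end{equation}
In particular,
\begin{equation}\label{m zero}
m=0\qquad\Longrightarrow\qquad|E|=1\,,\quad P_K(E;\Om)=\gamma_K\,,\quad L_K(E,\Om\setminus H)=0\,.
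\end{equation}

\begin{proof}[Proof of Theorem \ref{thm short}]
The statement is unchanged if we rescale space and the kernel together, or multiply the kernel by a positive constant. So we take $v=1$. We claim that there is $\delta_0(N,s)$ such that, under \eqref{short}, every Cheeger set with volume at most $1$ and ratio at most $\gamma_K$ is contained, up to a null set, in an open half-space $H\subset\Om$.

The claim implies the theorem. Indeed, if $|E|=1$ and $P_K(E;\Om)\le\gamma_K$, then Lemma \ref{lem select} provides such a Cheeger set $E'\subset E$. By \eqref{m zero} we have $|E'|=1$, so $E'=E$ up to a null set. The rest of \eqref{m zero} gives $P_K(E;\Om)=\gamma_K$ and the description of the equality case.

\medskip

\noindent\textit{Step 1:} Suppose that the claim fails for $\delta_0=1/j$ and all $j\ge2$. After normalization, we obtain kernels $K_j\in\K_s$ that concentrate, closed convex sets $\C_j$, and Cheeger sets $E_j\subset\Om_j$ with $|E_j|\le1$ and ratios $h_j\le\gamma_{K_j}$, such that
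\begin{equation}\label{contra}
|E_j\setminus H|>0\qquad\mbox{for every open half-space $H\subset\Om_j$}\,.
\end{equation}
By \eqref{conc} we may assume $h_j\to h\le N/R_0$. We apply Proposition \ref{prop compact}, and then Lemma \ref{lem equality} to the limit. After a rigid motion, $\C_j\to\C'$ with $0\in\C'\subset\{x_N\le0\}$, and the limit set is $E=B_{R_0}\cap\{x_N>0\}$. Since $|E|=1\ge|E_j|$, the whole of $E_j$ converges to $E$ in $L^1$.

Let $p_j$ be the point of $\C_j$ nearest to $e_N$. The point of $\C'$ nearest to $e_N$ is the origin, so $p_j\to0$. The half-spaces
\[
H_j=\{x:(x-p_j)\cdot(e_N-p_j)>0\}
\]
are contained in $\Om_j$ and converge to $\{x_N>0\}$. Hence $m_j=|E_j\setminus H_j|\to0$, while $m_j>0$ by \eqref{contra}.

\medskip

\noindent\textit{Step 2:} Fix $\delta\in(0,1/2)$ and let $R=(1+\delta)R_0$. By \eqref{density} and the $L^1$-convergence of $E_j$, we have $\spt E_j\subset B_R(p_j)$ for $j$ large. So we may apply Proposition \ref{prop cut} with origin at $p_j$. Combining it with \eqref{price} and $|E_j|\le|E_j|^a$, we get
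\[
\frac{N-C\,\delta}R\,\sigma_{K_j}(\delta R)\le\gamma_{K_j}\,\frac{|E_j|^a-(|E_j|-m_j)^a}{m_j}\,.
\]
Since $|E_j|\to1$ and $m_j\to0$, the last quotient tends to $a$. By \eqref{conc},
\[
\frac{N-C\,\delta}{(1+\delta)\,R_0}\le\frac{N\,a}{R_0}=\frac{N-s}{R_0}\,.
\]
This is false for small $\delta$, and the claim is proved.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm frac}]
If $\C$ is a half-space, \eqref{main} holds by the definition of $\gamma_s$. So, setting $Q(A)=P_s(A;\Om)/|A|^a$, it suffices to show that $Q(E)\le\gamma_s$ forces $\C$ to be a half-space. Since $K_s>0$ and $\C$ is closed, this follows once we find an open half-space $H\subset\Om$ and a set $E'\subset H$ of positive volume with $L_s(E',\Om\setminus H)=0$.

\medskip

\noindent\textit{Step 1:} Let $s\ge1/2$. Then $K_s\in\K_{1/2}$; let $\delta_0=\delta_0(N,1/2)$. For $K=K_s$, the ratio of the two integrals in \eqref{short} equals $1-s\,\delta_0^{1-s}$ for every $r$, and this tends to $0$ as $s\to1^-$. So, for $s$ close to $1$ depending only on $N$, Theorem \ref{thm short} applies at all volumes and provides the required half-space.

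\medskip

\noindent\textit{Step 2:} Let $s\le1/2$, and let $\e_0$ and $d$ be as in Proposition \ref{prop diam}. Let $Q_0$ be the infimum of $Q$ over the subsets of $E$ of positive volume. Choose such a subset $E_1$ with $Q(E_1)\le\min\{Q(E),Q_0+\e_0\}$, and let $E'\subset E_1$ be the Cheeger set given by Lemma \ref{lem select}. As $Q(A)$ is the ratio of $A$ times $|A|^{s/N}$, we have $Q(E')\le Q(E_1)$.

Dilating $E'$ and $\C$ together does not change $Q$, so we may assume $|E'|=1$. Then $E'$ has ratio $h=Q(E')\le\gamma_s$ and satisfies \eqref{almost}. By Proposition \ref{prop diam}, $E'$ lies in a closed ball $B'$ of radius $d$.

If $B'\cap\C=\varnothing$, there is an open half-space $H$ with $B'\subset H\subset\Om$, and we conclude by \eqref{m zero}. Otherwise $B'$ contains a point of $\pa\C$. After a rigid motion this point is the origin and $\C\subset\{x_N\le0\}$. Let $H=\{x_N>0\}$, $m=|E'\setminus H|$ and $R=2d+1$, so that $E'\subset B_R$. By \eqref{far}, \eqref{price}, the inequality $(1-m)^a\ge1-m$, and \eqref{gamma s},
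\[
\Big(\frac1s-C\Big)\Big(\frac{N\om_N}2+\frac N{R^N}\Big)\,m\le\gamma_s\,m\le\Big(\frac{N\om_N}{2s}+C\Big)\,m\,.
\]
Since $R$ depends only on $N$, this gives $m\le C\,s\,m$. Hence $m=0$ if $s$ is small depending only on $N$, and we conclude again by \eqref{m zero}.
\end{proof}

\section{Rigidity of the fractional exterior profile}\label{sec rigid}
We use two facts from \cite[Remark 3.1 and Proposition 3.3]{FMMN}. A convex body has $d^*(\C)=N$ if and only if it contains arbitrarily large balls. If $d^*(\C)\le N-1$, then $\C$ lies between two parallel hyperplanes.

\begin{proof}[Proof of Theorem \ref{thm rigid}]
Clearly (ii) implies (i). The assertion about minimizers follows from (ii) and the strict inequality in Theorem \ref{thm frac}.

\medskip

\noindent\textit{Step 1:} We prove that (i) implies (iii). By scaling we may take $v=1$. Applying Lemma \ref{lem select} to a minimizing sequence, we get Cheeger sets $E_j\subset\Om$ with $|E_j|\le1$ and, along a subsequence, ratios $h_j\to h\le\gamma_s$. Proposition \ref{prop compact} gives a limit $\C'$ of translates of $\C$, and a bounded set $F\subset\R^N\setminus\C'$, such that
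\[
0<|F|\le1\,,\qquad P_s(F;\R^N\setminus\C')\le\gamma_s\,|F|\le\gamma_s\,|F|^a\,.
\]
By Theorem \ref{thm frac}, $\C'$ is a half-space and $|F|=1$. Every closed ball in the interior of $\C'$ lies in some translate of $\C$, so $d^*(\C)=N$. Applied to a half-space, this argument also shows that $\gamma_s$ is attained by a bounded set.

\medskip

\noindent\textit{Step 2:} We prove that (iii) implies (ii). Choose $x_j\in\C$ with $r_j=\dist(x_j,\pa\C)\to\infty$. The ball $B_{r_j}(x_j)$ touches $\pa\C$, and at a contact point its tangent hyperplane supports $\C$. So there are congruent copies $\C_j$ of $\C$ with
\[
B_{r_j}(-r_je_N)\subset\C_j\subset\{x_N\le0\}\,.
\]
Let $H=\{x_N>0\}$. By Step 1 and scaling, there is a bounded set $F\subset H$ with $|F|=v$ and $P_s(F;H)=\gamma_s\,v^a$. We have
\[
I^s_\C(v)\le P_s(F;\R^N\setminus\C_j)=\gamma_s\,v^a+L_s(F,\{x_N\le0\}\setminus\C_j)\,.
\]
Since $L_s(F,\{x_N\le0\})\le(C/s)\int_Fx_N^{-s}\,dx<\infty$, the last term tends to zero by dominated convergence. Together with \eqref{main} this proves (ii).

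\medskip

\noindent\textit{Step 3:} We prove \eqref{large}. Let $s\in(0,1)$, and let $\C$ lie in a slab of width $b$. Then $\C_v=v^{-1/N}\C$ lies in a slab of width $b\,v^{-1/N}$, and $v^{-a}I^s_\C(v)=I^s_{\C_v}(1)$. Testing with a ball gives $I^s_{\C_v}(1)\le P_s(B;\R^N)$.

For the lower bound, fix $n>0$ and let $G=\min\{K_s,n\}$, which is integrable and radially nonincreasing. If $E\subset\R^N\setminus\C_v$ and $|E|=1$, the Riesz rearrangement inequality \cite[Theorem 3.7]{LL} gives $P_G(E;\R^N)\ge P_G(B;\R^N)$. Hence
\[
P_s(E;\R^N\setminus\C_v)\ge P_G(E;\R^N)-L_G(E,\C_v)\ge P_G(B;\R^N)-\frac b{v^{1/N}}\int_{\R^{N-1}}G(z',0)\,dz'\,.
\]
We take the infimum over $E$, let $v\to\infty$, and then let $n\to\infty$. This identifies the limit in \eqref{large}. Finally, $\gamma_s\le2^{-s/N}P_s(B;\R^N)$ by the first inequality in \eqref{gamma K}.
\end{proof}

\end{document}
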